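\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\syn}{Syn}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the projection block theorem for homogeneous coupled cell networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nijholt, Rink and Sanders proved that collapsing a projection block of a homogeneous coupled cell network generically does not change the center manifold of a synchrony breaking bifurcation. We derive this result from one explicit perturbation and the Cayley--Hamilton theorem, without the representation theory of monoids. The proof also identifies the exact genericity condition, which we compute for ring feed-forward networks.
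\end{abstract}

\section{Introduction}
This paper is about local bifurcations in homogeneous coupled cell networks, that is, in systems of equations
\begin{equation}
\dot{x}_c = g(x_{\sigma_1(c)}, \dots, x_{\sigma_m(c)}, \la)\,, \qquad c \in C\,.
\end{equation}
Here $C$ is a finite set of cells, each state $x_c$ lies in a finite dimensional real vector space $V$, and the maps $\sigma_i: C \to C$ tell each cell where its inputs come from. The response function $g$ is smooth and depends on a parameter $\la$. Identifying suitable cells yields a smaller network, all of whose bifurcations are visible in the original one. The original network may have further branches, however; see \cite{adgl} and \cite{soares}. One would like to know when it has none.

A small example is given by
\begin{equation}\label{three}
\begin{split}
\dot{x}_1 &= g(x_1,x_2,x_3,\la)\\
\dot{x}_2 &= g(x_2,x_3,x_2,\la)\\
\dot{x}_3 &= g(x_3,x_2,x_3,\la)\,,
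\end{split}
\end{equation}
with $V = \R$ and a steady state at the origin. On the invariant plane $\{x_2 = x_3\}$ this is a feed-forward chain of two cells. The eigenvalue transverse to the plane is $\partial_1 g - \partial_2 g + \partial_3 g$, and if it is non-zero then all small bounded solutions lie in the plane. Adding $t(X_3 - X_2)$ to $g(X_1,X_2,X_3,\la)$ moves this eigenvalue by $2t$ and has no effect on the chain. Hence the chain generically accounts for all local bifurcations of \eqref{three}.

The cells $2$ and $3$ form what Nijholt, Rink and Sanders \cite{proj} call a projection block. Their main result, theorem 1.1 of \cite{proj}, reads informally as follows. As in that paper, the maps $\sigma_i$ are assumed to form a monoid.

\begin{thr}\label{main0}
Let $N_P$ be the network obtained from a homogeneous coupled cell network $N$ by collapsing a projection block to one cell. Every network vector field $\gamma_f$ for $N_P$ extends to a network vector field for $N$. Suppose that $\gamma_f$ has a fully synchronous steady state whose center subspace contains no fully synchronous vector other than $0$. Then, for an open and dense set of extensions, each local center manifold of $\gamma_f$ at this point is also one for the extension, and the two systems have the same small bounded solutions.
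\end{thr}

\noindent The precise versions in \cite{proj} are corollary 6.6, on center manifolds, and theorem 6.3, on the regular representation of the monoid. They are contained in theorems \ref{main} and \ref{split} below.

The only earlier proof we know of is the original one. It embeds $N$ in its fundamental network and decomposes the regular representation into indecomposable summands. Using the Krull--Schmidt theorem and Schur's lemma for monoids, it matches these summands with those of a quotient monoid. It then removes unwanted summands from the center subspace by a linear perturbation, and concludes with the equivariant center manifold theorem of \cite{center}. General tools for the spectra and center manifolds of networks and their quotients were developed later in \cite{circ} and \cite{quiver}.

Our proof needs none of this theory and stays in the phase space of $N$. Let $L$ be the Jacobian of an extension, and let $\chi$ be the characteristic polynomial of $L$ on the fully synchronous space. We add to the extension a small multiple of the linear map
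\begin{equation}\label{formula}
R = \chi(L)\,\chi(-L)\,T_\iota\,, \qquad (T_\iota x)_c = x_{\iota(c)}\,,
\end{equation}
where $\iota$ is an input map that retracts the network onto the block. By the Cayley--Hamilton theorem this does not change $\gamma_f$. Because $\chi(i\omega)\chi(-i\omega) > 0$ for real $\omega$, it moves all transverse eigenvalues off the imaginary axis. As by-products, we find the largest set of extensions for which the conclusion holds, and we can drop the assumption of \cite{proj} that some cell receives input from all cells.

The retraction $\iota$ and the plan of perturbing linearly while keeping $\gamma_f$ fixed both come from \cite{proj}. It is also well known that new branches require a larger center subspace, see \cite{adgl} and \cite{soares}; we include the standard argument. The new ingredient is formula \eqref{formula}.

Section 2 fixes notation, and section 3 describes the quotient by a block. The theorem is proved in section 4. Section 5 recovers the statement about the regular representation, and section 6 treats ring feed-forward networks.

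\section{Preliminaries}
A \textit{homogeneous coupled cell network} $N = (C,\Sigma)$ consists of a finite non-empty set $C$ and a set $\Sigma$ of maps $C \to C$ that contains the identity and is closed under composition. Fix an open set $\Omega \subset \R^d$ containing $0$, where $d = 0$ is allowed. A smooth function $g: V^\Sigma \times \Omega \to V$ defines the \textit{network vector field}
\begin{equation}
\gamma_g: V^C \times \Omega \to V^C\,, \qquad \gamma_g(x,\la)_c := g\big((x_{\sigma(c)})_{\sigma \in \Sigma}, \la\big)\,.
\end{equation}
These vector fields form a vector space. They all preserve the \textit{fully synchronous space} $\syn_0$, which consists of the vectors whose components are all equal. Translation by an element of $\syn_0$ takes network vector fields to network vector fields, so we may always place a fully synchronous steady state at the origin.

Write $(T_\sigma x)_c := x_{\sigma(c)}$. A \textit{linear network map} is a map
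\begin{equation}
L = \sum_{\sigma \in \Sigma} a_\sigma T_\sigma\,,
\end{equation}
where each $a_\sigma: V \to V$ is linear and is applied to every cell. This is the network vector field with response function $\sum_\sigma a_\sigma X_\sigma$. The Jacobian $D_x\gamma_g(0,0)$ is of this form, with the partial derivatives of $g$ as coefficients. We have $T_{\id} = \id$ and
\begin{equation}\label{product}
(aT_\sigma)(bT_\tau) = ab\,T_{\tau \circ \sigma}\,.
\end{equation}
Therefore products of linear network maps, and real polynomials in them, are again linear network maps; compare \cite{norm}.

A linear map is \textit{hyperbolic} if it has no eigenvalue on the imaginary axis. Its \textit{center subspace} is the real invariant subspace formed by the generalized eigenspaces for the eigenvalues on that axis. Restricting the map to an invariant subspace intersects the center subspace with that subspace.

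Let $F$ be a smooth vector field with $F(0) = 0$. A \textit{local center manifold} of $F$ is a $C^1$ submanifold through $0$ to which $F$ is everywhere tangent, and whose tangent space at $0$ is the center subspace of $DF(0)$; see \cite{vdb}. For a family $\gamma_g$ we apply this definition, as usual, to the extended system $(\dot{x},\dot{\la}) = (\gamma_g(x,\la),0)$.

\section{Blocks and quotient networks}
We now recall the notion from \cite{proj} that the theorem is about.

\begin{defi}[Blocks and projection blocks]
A non-empty set $B \subset C$ is a \textit{block} if $\sigma(B) \subset B$ for all $\sigma \in \Sigma$. It is a \textit{projection block} if, in addition, some $\kappa \in \Sigma$ satisfies $\kappa(C) = \kappa(B) = B$.
\end{defi}

\noindent Such a map $\kappa$ permutes the finite set $B$. Hence $\iota := \kappa^{(\#B)!} \in \Sigma$ satisfies
\begin{equation}\label{iota}
\iota(C) = B \quad \text{and} \quad \iota(b) = b \ \text{ for all } b \in B\,.
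\end{equation}

Given a block $B$, let $P$ be the partition of $C$ into $B$ and singletons, and let $C_P$ be the set of its classes $[c]$. Each $\sigma \in \Sigma$ induces a map $[\sigma]: [c] \mapsto [\sigma(c)]$ on $C_P$. These maps form a monoid $\Sigma_P$, and $N_P := (C_P,\Sigma_P)$ is the \textit{quotient network}. By setting $x_c = y_{[c]}$ we identify its phase space $V^{C_P}$ with
\begin{equation}
\syn_P := \{x \in V^C : x_b = x_{b'} \text{ for all } b, b' \in B\}\,.
\end{equation}
This also identifies the fully synchronous spaces of the two networks.

\begin{lem}\label{lift}
The network vector fields for $N$ preserve $\syn_P$, and their restrictions to this space are precisely the network vector fields for $N_P$.
\end{lem}

\begin{proof}
Given $g$, put $f(Y,\la) := g((Y_{[\sigma]})_{\sigma \in \Sigma},\la)$. If $x_c = y_{[c]}$ for all $c$, then $\gamma_g(x,\la)_c = \gamma_f(y,\la)_{[c]}$. So $\gamma_g$ preserves $\syn_P$ and restricts to $\gamma_f$. To obtain a prescribed $f$, choose a representative $\sigma_\tau \in \Sigma$ of each $\tau \in \Sigma_P$ and take $g(X,\la) := f((X_{\sigma_\tau})_{\tau \in \Sigma_P},\la)$.
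\end{proof}

\noindent In particular, each linear network map $L$ induces a map $\overline{L}$ on $V^C/\syn_P$. The assignment $L \mapsto \overline{L}$ is linear and respects products.

We write $\Lambda_f$ for the set of network vector fields for $N$ that restrict to $\gamma_f$. It is non-empty by lemma \ref{lift}. We give it the topology of $C^r$ convergence on compact sets, for any $1 \leq r \leq \infty$. The Whitney topologies are covered by remark \ref{whitney}.

\section{Reduction by a projection block}
Together with lemma \ref{lift}, the following result gives theorem \ref{main0}.

\begin{thr}\label{main}
Let $B$ be a projection block in a homogeneous coupled cell network $N$. Let $\gamma_f$ be a network vector field for $N_P$ with $\gamma_f(0,0) = 0$, and assume that the center subspace $W_c$ of $D_x\gamma_f(0,0)$ satisfies $W_c \cap \syn_0 = \{0\}$. Define
\begin{equation}
U := \big\{\gamma_g \in \Lambda_f : \overline{D_x\gamma_g(0,0)} \text{ is hyperbolic}\big\}\,.
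\end{equation}
\begin{enumerate}
\item The set $U$ is open and dense in $\Lambda_f$.
\item If $\gamma_g \in U$, then every local center manifold of $\gamma_f$ is a local center manifold of $\gamma_g$. Moreover, the origin has a neighborhood in $V^C \times \Omega$ such that every solution of $\gamma_g$ that stays in it for all time lies in $\syn_P$, and is thus a solution of $\gamma_f$.
\item If $\gamma_g \in \Lambda_f \setminus U$, then $\gamma_f$ and $\gamma_g$ have no local center manifold in common.
\end{enumerate}
\end{thr}

\noindent The proof rests on two lemmas. The first is the only place where the projection block is used.

\begin{lem}\label{key}
Let $B$ be a projection block and let $L$ be a linear network map such that $L|_{\syn_0}$ is hyperbolic. There is a linear network map $R$ that vanishes on $\syn_P$ and for which $\overline{L + tR}$ is hyperbolic for all but finitely many $t \in \R$.
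\end{lem}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $L|_{\syn_0}$, and set
\begin{equation}
q(z) := \chi(z)\chi(-z)\,, \qquad R := q(L)\,T_\iota\,,
\end{equation}
with $\iota$ as in \eqref{iota}. By \eqref{product}, $R$ is a linear network map.

Since $\iota(C) = B$, the map $T_\iota$ sends $\syn_P$ into $\syn_0$. There $q(L)$ vanishes by the Cayley--Hamilton theorem. Hence $R$ vanishes on $\syn_P$.

Since $\iota$ fixes every cell of $B$, the vector $T_\iota x - x$ is zero on $B$ for every $x \in V^C$, and so lies in $\syn_P$. Hence $\overline{T_\iota} = \id$ and $\overline{L + tR} = \overline{L} + tq(\overline{L})$. The eigenvalues of this map are the numbers $\mu + tq(\mu)$, with $\mu$ an eigenvalue of $\overline{L}$. Their real parts are
\begin{equation}\label{affine}
\re \mu + t \re q(\mu)\,.
\end{equation}
If $\re \mu = 0$, then $q(\mu) = |\chi(\mu)|^2 > 0$, because $\chi$ is real and has no root on the imaginary axis. So the two coefficients in \eqref{affine} are never both zero, and each $\mu$ rules out at most one value of $t$.
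\end{proof}

\noindent The second lemma is a standard fact about invariant subspaces and has nothing to do with networks.

\begin{lem}\label{standard}
Let $F$ be a smooth vector field near the origin of a finite dimensional space $E$, with $F(0) = 0$, that preserves a linear subspace $E_0$. Let $\overline{J}$ be the map induced by $J := DF(0)$ on $E/E_0$.

If $\overline{J}$ is hyperbolic, then every local center manifold of $F|_{E_0}$ is one of $F$, and every solution that stays sufficiently close to $0$ for all $t \in \R$ lies in $E_0$. Otherwise the local center manifolds of $F$ and $F|_{E_0}$ have different dimensions.
\end{lem}

\begin{proof}
The characteristic polynomial of $J$ is the product of those of $J|_{E_0}$ and $\overline{J}$. So the center subspace of $J$, which contains that of $J|_{E_0}$, equals it exactly when $\overline{J}$ is hyperbolic. Both claims about center manifolds now follow from the definition.

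For the claim about solutions, choose an inner product and identify $E/E_0$ with $E_0^\perp$ through the orthogonal projection $\pi$. The map $G := F - J$ preserves $E_0$ and has $DG(0) = 0$. On a ball around $0$ where $\|DG\| \leq \varepsilon$ we therefore have
\begin{equation}\label{small}
|\pi G(z)| = |\pi G(z) - \pi G(z - \pi z)| \leq \varepsilon |\pi z|\,.
\end{equation}
If a solution $z(t)$ stays in this ball, then $y := \pi z$ is a bounded solution of $\dot{y} = \overline{J}y + h(t)$, where $h(t) := \pi G(z(t))$. For hyperbolic $\overline{J}$, with stable and unstable projections $\pi_-$ and $\pi_+$, the only bounded solution of this linear equation is
\begin{equation}
y(t) = \int_{-\infty}^t e^{(t-s)\overline{J}}\pi_- h(s)\,ds - \int_t^\infty e^{(t-s)\overline{J}}\pi_+ h(s)\,ds\,.
\end{equation}
Thus $\sup|y| \leq K\sup|h| \leq K\varepsilon \sup|y|$, where $K$ depends only on $\overline{J}$. On a ball so small that $K\varepsilon < 1$, this forces $y = 0$.
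\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The set $U$ is open, because hyperbolicity is an open condition and $D_x\gamma_g(0,0)$ depends continuously on $\gamma_g$.

For density, take $\gamma_g \in \Lambda_f$ and put $L := D_x\gamma_g(0,0)$. As $L$ restricts to $D_x\gamma_f(0,0)$ on $\syn_P$, the center subspace of $L|_{\syn_0}$ is $W_c \cap \syn_0 = \{0\}$. Let $R$ be given by lemma \ref{key}. Then $\gamma_g + tR$ lies in $\Lambda_f$ for all $t$, lies in $U$ for all but finitely many $t$, and tends to $\gamma_g$ as $t \to 0$. This proves part 1.

Parts 2 and 3 are lemma \ref{standard} for the extended system, with $E = V^C \times \R^d$ and $E_0 = \syn_P \times \R^d$. Indeed, in this case $E/E_0 = V^C/\syn_P$ and $\overline{J} = \overline{L}$.
\end{proof}

\begin{remk}\label{whitney}
No topology is specified in \cite{proj}. Theorem \ref{main} also holds if perturbations are measured in a Whitney $C^r$ topology on response functions, $1 \leq r \leq \infty$. Openness is unchanged. For density, write $R = \gamma_\ell$ with $\ell$ linear, and let $\varphi$ be a smooth compactly supported function on $V^\Sigma \times \Omega$ that equals $1$ near the origin. Each component of $\gamma_{\varphi\ell}(x,\la)$ is a scalar multiple of the same component of $Rx$. So $\gamma_{\varphi\ell}$ vanishes on $\syn_P \times \Omega$, and its Jacobian at the origin is $R$. We may therefore use $g + t\varphi\ell$, which tends to $g$ in the Whitney topology. \hfill $\triangle$
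\end{remk}

\begin{remk}
Center manifolds are usually constructed, as in \cite{center} and \cite{vdb}, by cutting off $G$ so that $\sup\|DG\|$ is small and collecting the orbits whose hyperbolic part is bounded. Suppose that $\overline{J}$ is hyperbolic and that the cut-off system still preserves $E_0$, as it does when one cuts off the response function. Then \eqref{small} holds on all of $E$. The center subspace lies in $E_0$, so $y$ is bounded along each of these orbits, and hence zero. The construction thus produces the very same manifold for the system and for its restriction. \hfill $\triangle$
\end{remk}

\begin{remk}
Outside the class of network vector fields, one can shift all transverse eigenvalues by adding a multiple of a projection with kernel $\syn_P$; see for instance \cite{berte}. Within the class this may be impossible. Take $C = \{1,2,3\}$ and $\Sigma = \{\id,\sigma_2,\sigma_3\}$, where $\sigma_j$ sends $1$ to $j$ and fixes $2$ and $3$. For the projection block $\{2,3\}$, both $\overline{L}$ and $L|_{\syn_0}$ are given by $\sum_\sigma a_\sigma$. So $\gamma_f$ determines all transverse eigenvalues. This also shows that the hypothesis $W_c \cap \syn_0 = \{0\}$ cannot be omitted. \hfill $\triangle$
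\end{remk}

\section{The regular representation}
The proof above makes no use of theorem 6.3 of \cite{proj}. For completeness we verify that statement too, with the same splitting as in \cite{proj}. The \textit{regular representation} of $\Sigma$ is the space $V^\Sigma$ with the maps $(A_\sigma X)_\tau := X_{\tau \circ \sigma}$. For a cell $p \in C$ it has the subspaces
\begin{equation}
\begin{split}
\syn_{N,p} &:= \{X : X_\sigma = X_\tau \text{ whenever } \sigma(p) = \tau(p)\}\,,\\
\syn_{N_P,[p]} &:= \{X : X_\sigma = X_\tau \text{ whenever } [\sigma(p)] = [\tau(p)]\}\,,\\
\syn_{\pi_P} &:= \{X : X_\sigma = X_\tau \text{ whenever } [\sigma] = [\tau]\}\,.
\end{split}
\end{equation}
In this section $\syn_0$ denotes the fully synchronous subspace of $V^\Sigma$.

\begin{thr}\label{split}
If $B$ is a projection block, then $V^\Sigma = W \oplus W'$ for subspaces $W$ and $W'$ that are invariant under all $A_\sigma$ and satisfy
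\begin{equation}
W \cap \syn_{N,p} = W \cap \syn_{N_P,[p]}\,, \qquad W' \cap \syn_{\pi_P} = \syn_0\,.
\end{equation}
\end{thr}

\begin{proof}
The map $(\Pi X)_\sigma := X_{\iota \circ \sigma}$ commutes with every $A_\sigma$, and it is a projection because $\iota \circ \iota = \iota$. Take $W := \ker \Pi$ and $W' := \im \Pi$. In both equalities the inclusion $\supset$ is immediate.

Let $X \in W \cap \syn_{N,p}$. If $\sigma(p) \in B$, then $\iota(\sigma(p)) = \sigma(p)$, and so $X_\sigma = X_{\iota \circ \sigma} = 0$. All classes of $P$ other than $B$ are singletons, so $X \in \syn_{N_P,[p]}$.

Let $X \in W' \cap \syn_{\pi_P}$. Both $[\iota \circ \sigma]$ and $[\iota]$ are the constant map with value $B$. Hence $X_\sigma = X_{\iota \circ \sigma} = X_\iota$ for all $\sigma$, so $X \in \syn_0$.
\end{proof}

\section{Example: Ring feed-forward networks}
We finish by computing the set $U$ for the main example of \cite{proj}. The network $R_{n,k}$ has cells $0, \dots, n+k-1$. Its monoid is generated by the map $\sigma$ with $\sigma(c) = c+1$ for $c < n+k-1$ and $\sigma(n+k-1) = k$. The ring $B = \{k, \dots, n+k-1\}$ is a projection block with $\kappa = \sigma^k$, and the quotient is the feed-forward chain $R_{1,k}$. Up to the numbering of the cells, system \eqref{three} is $R_{2,1}$.

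Since $\sigma^{n+k} = \sigma^k$, the Jacobian at the origin is
\begin{equation}
L = a(T_\sigma)\,, \qquad a(z) := \sum_{j=0}^{n+k-1} a_j z^j\,,
\end{equation}
where $a_j$ is the derivative of $g$ with respect to the input $\sigma^j$. Restriction to $B$ identifies $V^C/\syn_P$ with $V^B$ modulo the constant vectors. After complexification, $V^B$ is the direct sum over the $n$-th roots of unity $\zeta$ of the spaces of vectors $(\zeta^c v)_{c \in B}$. On such a space $T_\sigma$ acts as $\zeta$, and so $L$ acts as $a(\zeta)$. The constant vectors belong to $\zeta = 1$.

The hypothesis of theorem \ref{main} therefore says that $a(1)$ is hyperbolic, and $\gamma_g \in U$ exactly when $a(\zeta)$ is hyperbolic for all other $n$-th roots of unity. For $V = \R$ the latter condition reads
\begin{equation}\label{cosine}
\sum_{j=0}^{n+k-1} a_j \cos\Big(\frac{2\pi j l}{n}\Big) \neq 0 \qquad \text{for } l = 1, \dots, n-1\,.
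\end{equation}
Under these inequalities, the small bounded solutions of $R_{n,k}$ are exactly those of the chain $R_{1,k}$, whose bifurcations are described in \cite{feedf}.

\begin{remk}
Theorem \ref{main} fails for general blocks. Take $V = \R$ and the block $\{1,2\}$ in the chain $R_{1,2}$. Then $\overline{L} = a_0$. But $a_0$ is also the eigenvalue of $L$ on $(1,0,0) \in \syn_P$, so it is determined by $\gamma_f$. If $a_0 = 0$ and $a_1 + a_2 \neq 0$, then $W_c \cap \syn_0 = \{0\}$ while $U$ is empty. \hfill $\triangle$
\end{remk}

\end{document}
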